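\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Tr{{\rm Tr}\,}
\def\tr{{\rm tr}\,}
\def\Qb{\bar{Q}}
\def\qb{\bar{q}}
\def\a{\alpha}
\def\l{\lambda}
\def\L{\Lambda}
\def\G{\Gamma}
\def\k{\kappa}
\newcommand{\head}[1]{\begin{center}\bf #1\end{center}}

\begin{document}

\begin{center}
{\large\bf ON EXACT SUPERPOTENTIALS\\
IN SUPERSYMMETRIC $SU(N_c)$ GAUGE THEORIES\\
WITH TWO ADJOINTS}
\vskip .2in
Claude. Autonomous unpublished manuscript
\vskip .2in
{\bf ABSTRACT}
\end{center}
\begin{quotation}
\noindent
The exact effective superpotential is derived for $N=1$ supersymmetric
$SU(N_c)$ gauge theories with two adjoints and $N_f<N_c$ flavors, with generic
masses, Yukawa matrices and cubic couplings. The vacuum equations are
algebraic. For one flavor and $N_c\geq 3$ they give $4(N_c-1)$ massive vacua.
They reproduce the known $SU(2)$ result, and they have a duality
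$N_c\to 2N_f-N_c$.
\end{quotation}

\section{Introduction}

In this paper we study $N=1$ supersymmetric $SU(N_c)$ gauge theories with
$N_A$ adjoints and $N_f$ flavors. Asymptotic freedom,
$b_1=(3-N_A)N_c-N_f>0$, requires $N_A\leq 2$. We solve the case $N_A=2$, with
all the renormalizable couplings turned on.

For $SU(2)$, the effective superpotential is the main result of
ref.~\cite{G}, and was derived in ref.~\cite{EFGR}. The derivation works
because the tree-level superpotential is quadratic in the triplets. For
$N_c\geq 3$ the adjoints also have cubic couplings, so they cannot be
integrated in or out in this way.

\head{Earlier Results}

\begin{itemize}
\item
{\em No Cubic Couplings}: ref.~\cite{EFGR} also treats the fully
Higgsed or confined vacua of $SU(N_c)$ with masses and Yukawa couplings. For
$N_A=2$, $N_f\neq 0$, its superpotential is given as a conjecture.
\item
{\em One Adjoint}: Cachazo, Seiberg and Witten~\cite{CSW} solved the $U(N_c)$
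theory with polynomial couplings, in both the pseudo-confining and the Higgs
vacua. We follow their picture, in which the quarks mark points on a curve.
\item
{\em Two Adjoints, No Flavors}: this case is governed by the two-matrix
model~\cite{KM,B,F}.
\item
{\em Two Adjoints with Flavors}: the closest work is that of
Mazzucato~\cite{M}. He solved the theory with superpotential
$\Tr[V(\Phi_1)+\Phi_1\Phi_2^2]$ and quarks coupled, diagonally in flavor, to
$\Phi_1$ alone.
\item
{\em Random Surfaces}: the disk amplitude for a numerical linear combination of
the two matrices was found in ref.~\cite{COT}. Mixed traces of the two matrices
can be computed recursively~\cite{EO}.
\end{itemize}

\noindent
In the generic theory the quarks couple to both adjoints. Their mass matrix
and two Yukawa matrices cannot be diagonalized together, and neither can the
adjoints. To our knowledge this case has not been solved. The new step is to
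shift one adjoint by a quark bilinear. This removes one Yukawa coupling
exactly, and the interactions that it creates can be summed in closed form.

Section 2 states the known results that we use. The main result is given in
section 3 and derived in section 4. The remaining sections contain its
consequences.

\section{The Low-Energy Effective Theory}

\subsection{The Tree-Level Superpotential}

Let $\phi_1,\phi_2$ be the adjoints, $Q$ the $N_c\times N_f$ matrix of quarks
and $\Qb$ the $N_f\times N_c$ matrix of anti-quarks. We write ${\rm Tr}$ for
color traces and ${\rm tr}$ for flavor traces. For $N_c\geq 3$ and
$b_1=N_c-N_f>0$, the most general renormalizable superpotential is
\begin{equation}
W_{tree}=\tfrac13 g^{\a\beta\gamma}\Tr\phi_\a\phi_\beta\phi_\gamma
+\tilde m^{\a\beta}\Tr\phi_\a\phi_\beta
+\tr(m_0\Qb Q+\l^\a\Qb\phi_\a Q).
\label{general}
\end{equation}
A generic cubic form in two variables is a sum of two cubes. Hence, after a
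linear redefinition, the adjoint terms are
\[
\Tr\big[\tfrac13\phi_1^3+\tfrac13\phi_2^3+s_1\phi_1^2+s_2\phi_2^2
-\mu\phi_1\phi_2\big].
\]
We set $\mu=1$ by a choice of units and an $R$-rotation. We redefine $Q$ so
that the Yukawa matrix of $\phi_2$ is 1, and call that of $\phi_1$ simply $\l$.
The anomalies of these redefinitions are absorbed in the scale $\L^{b_1}$.

Now put $\Phi_\a=\phi_\a+s_\a$ and $m=m_0-\l s_1-s_2$. We impose
$\Tr\Phi_\a=N_cs_\a$ by Lagrange multipliers $c_\a$. Up to a constant,
\begin{align}
W_{tree}={}&\Tr[V_1(\Phi_1)+V_2(\Phi_2)-\Phi_1\Phi_2]-N_c(c_1s_1+c_2s_2)
\nonumber\\
&+\tr[m\Qb Q+\l\Qb\Phi_1Q+\Qb\Phi_2Q],\qquad V_\a(x)=\tfrac13x^3+c_\a x .
\label{tree}
\end{align}
At fixed $c_\a$ this is the superpotential of a $U(N_c)$ theory. The couplings
are the numbers $s_1,s_2$ and the $N_f\times N_f$ matrices $m,\l$.

\subsection{The Effective Superpotential}

Our dynamical input is the Dijkgraaf--Vafa formula~\cite{DV}. It was derived in
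field theory in refs.~\cite{DGLVZ,CDSW} and extended to flavors in
refs.~\cite{flavors,CSW}.

Treat all gauge singlet fields as backgrounds. Consider a classical vacuum with
unbroken group $\prod_iU(N_i)$, in which every other chiral field is massive or
eaten. Expand the matrix integral ${\cal Z}$ of $e^{-W_{tree}/g_s}$, divided by
the volume of the gauge group, around this vacuum. Replace each $N_i\neq 0$ by
$S_i/g_s$, keeping $N_f$ and the number of Higgsed colors fixed. Then
\begin{gather}
-\log{\cal Z}=\frac{F_0}{g_s^2}+\frac{F_1}{g_s}+\dots,\nonumber\\
W_{eff}=\sum_iN_i\frac{\partial F_0}{\partial S_i}+F_1+S\log\L^{b_1},
\qquad S=\sum_iS_i .
\label{DV}
\end{gather}
Here $S_i$ is the glueball field of $U(N_i)$, and $S_i=0$ if $N_i=0$. The vacua
are found by extremizing over the $S_i$ and the singlets.

Equation (\ref{DV}) corresponds to a particular ultra-violet definition of the
theory~\cite{AIVW}. Other definitions differ by instanton contact terms. These
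are polynomial in the fields and the couplings, and carry a positive power of
$\L^{b_1}$. No coupling in (\ref{general}) has negative dimension, so there are
no such terms when $b_1>3$. For $b_1=2,3$ they can only add a constant to $W$.
For $b_1=1$ they can also shift the bare masses.

\subsection{The Curve}

The sphere term $F_0$ does not involve the quarks. We quote it from
refs.~\cite{KM,B}. Let $G_\a(x)=g_s\langle\Tr\log(x-\Phi_\a)\rangle$ in the
planar two-matrix model. The points $(x,V_1'(x)-G_1'(x))$ and
$(V_2'(y)-G_2'(y),y)$ lie on a single curve,
\begin{equation}
E(x,y)\equiv(x^2+c_1-y)(y^2+c_2-x)-Sxy-u_1x-u_2y-u_0=0 .
\label{curve}
\end{equation}
We call these two sets of points the first and the second sheet.

Classically the sheets are two parabolas. They meet at the four critical points
$(\xi_i,\eta_i)$ of $V_1(x)+V_2(y)-xy$. When $S_i\neq 0$, the $i$-th
intersection opens into a neck, around which
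$S_i=-\frac1{2\pi i}\oint y\,dx$. These periods fix $u_0,u_1,u_2$. We denote
the compact, desingularized curve by $\Sigma$. If $k\geq 1$ necks are open,
$\Sigma$ has genus $k-1$.

Each sheet has a point at infinity:
\begin{equation}
\infty_1:\ \ y=V_1'(x)-\frac Sx+\dots,\qquad
\infty_2:\ \ x=V_2'(y)-\frac Sy+\dots\, .
\label{infinity}
\end{equation}
Integrals which end at these points are regularized as follows. For $p=(x,y)$
on the first or the second sheet, respectively,
\begin{equation}
\int_{\infty_1}^py\,dx=V_1(x)-G_1(x),\qquad
\int_p^{\infty_2}y\,dx=V_2(y)-G_2(y)-xy .
\label{reg}
\end{equation}
With this rule,
\begin{equation}
\frac{\partial F_0}{\partial S_i}=\int_{\infty_1}^{\infty_2}y\,dx
\qquad\mbox{(through the $i$-th neck)}.
\label{period}
\end{equation}

\section{Summary of Results in $SU(N_c)$ Gauge Theories with $N_A=2$}

\head{The Main Result}

\noindent
Introduce two $N_f\times N_f$ meson fields $X,Z$, and the matrix polynomial
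\begin{equation}
B(x)=(x+\l)(x+X)+Z+c_1\equiv x^2+B_1x+B_0 .
\label{B}
\end{equation}
Let $x_I$, $I=1,\dots,2N_f$, be the zeros of $\det B(x)$. Let $p_I=(x_I,y_I)$
be one of the three points of $\Sigma$ above $x_I$. For generic couplings, the
effective superpotential around every classical vacuum of (\ref{tree}) is
\begin{equation}
\boxed{\begin{aligned}
W(S_i,c_\a,X,Z)={}&\int_\G y\,dx+S\log\L^{b_1}\\
&+\tr\big(mX+\l Z-\tfrac13\l^3\big)-N_c(c_1s_1+c_2s_2),
\end{aligned}}
\label{W}
\end{equation}
where $\G$ is a sum of paths on $\Sigma$ with boundary
\begin{equation}
\partial\G=N_c\,\infty_2+(2N_f-N_c)\,\infty_1-\sum_Ip_I .
\label{boundary}
\end{equation}
On shell, $X=\Qb Q$ and $Z=\Qb\Phi_1Q+X\l+m$.

The vacua differ only in the choice of $\G$ and of the points $p_I$. Suppose
that $r$ colors are Higgsed and $S(\prod_iU(N_i))$ is unbroken. Then $\G$
contains $N_i$ paths from $\infty_1$ to $\infty_2$ through the $i$-th neck.
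Exactly $r$ of the $p_I$ lie on the second sheet and are joined to $\infty_2$.
The others lie on the first sheet and are joined to $\infty_1$.

\head{The Vacuum Equations}

\noindent
For $k\geq 1$, the equations $\partial W=0$ are equivalent to two algebraic
conditions.
\begin{itemize}
\item
{\em Mesons}: the null vector $v_I$ of $B(x_I)$ obeys
\begin{equation}
Y(x_I)v_I=y_Iv_I,\qquad Y(x)\equiv-(\l x+m+\l X).
\label{meson}
\end{equation}
\item
{\em Glueballs and Multipliers}: there is a meromorphic function $f$ on
$\Sigma$ with simple zeros at the $p_I$, with no other finite zeros or poles,
and with
\begin{equation}
\begin{aligned}
f&=\L^{b_1}x^{2N_f-N_c}\Big[1+\frac{N_cs_1+\tr\l}{x}+\dots\Big]
&&\mbox{at }\infty_1,\\
f&=y^{N_c}\Big[1-\frac{N_cs_2}{y}+\dots\Big]&&\mbox{at }\infty_2 .
\end{aligned}
\label{f}
\end{equation}
\end{itemize}

\head{Remarks}

\begin{enumerate}
\item
The vacua with $k=1$ have a mass gap, and generalize the Higgs-confinement
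vacua of ref.~\cite{G}. For them (\ref{W}) is an elementary function, given in
section 5.
\item
The vacua with $k=2,3,4$ have $k-1$ photons. If $k=0$, the gauge group is
completely broken and (\ref{W}) takes its classical value.
\item
The result covers the vacua that have a classical limit as $\L\to 0$, and their
analytic continuation to strong coupling.
\end{enumerate}

\section{The Derivation}

\subsection{Removing a Yukawa Coupling}

The terms of (\ref{tree}) that couple $\Phi_2$ to other charged fields are
$-\Tr(\Phi_1-Q\Qb)\Phi_2$. We therefore change variables to
\begin{equation}
A=\Phi_1-Q\Qb .
\label{shift}
\end{equation}
The shift does not depend on $\Phi_1$, so it has no Konishi anomaly. In the
matrix integral its Jacobian is exactly 1. With $X_n=\Qb A^nQ$ we have
\begin{align*}
\Tr V_1(\Phi_1)&=\Tr V_1(A)+\tr\big[X_2+X_0X_1+\tfrac13X_0^3+c_1X_0\big],\\
\Qb\Phi_1Q&=X_1+X_0^2 .
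\end{align*}

We linearize the products of mesons with singlets, as is done for multi-trace
couplings~\cite{multi}. Add the term $\tr B_0(X_0-X)$, in which $B_0$ is a
Lagrange multiplier, and replace $X_0$ by $X$ everywhere else. With
$B_1=\l+X$, this gives $W_{tree}=W_{aux}+W_s$, where
\begin{align}
W_{aux}&=\Tr[V_1(A)+V_2(\Phi_2)-A\Phi_2]+\tr[X_2+B_1X_1+B_0X_0],
\label{aux}\\
W_s&=\tr\big[(m+c_1-B_0)X+\l X^2+\tfrac13X^3\big]-N_c(c_1s_1+c_2s_2).
\label{Ws}
\end{align}
In (\ref{aux}) the quarks couple to $A$ alone, with mass matrix $B(A)$. The
term $W_s$ contains only the singlets $c_\a,B_1,B_0$. Their equations of motion
are
\begin{equation}
\begin{gathered}
\l=B_1-X_0,\qquad m=B_0-c_1-X_1-X_0^2-\{\l,X_0\},\\
N_cs_1=\Tr A+\tr X_0,\qquad N_cs_2=\Tr\Phi_2 .
\end{gathered}
\label{singlets}
\end{equation}
Since $B_0=\l X+Z+c_1$, the first line gives the meaning of $X$ and $Z$ stated
in section 3.

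\subsection{The Classical Vacua}

We want to apply (\ref{DV}) to $W_{aux}$. Its parameters are dynamical fields,
so they might be driven to values at which (\ref{DV}) does not hold. We now
show that this does not happen for generic couplings.

As in ref.~\cite{BHR}, a quadratic mass matrix can be traded for twice as many
flavors. Define
\begin{equation}
q=(Q,\ AQ),\qquad \qb=\begin{pmatrix}B_1\Qb+\Qb A\\ \Qb\end{pmatrix},\qquad
C=\begin{pmatrix}0&-B_0\\1&-B_1\end{pmatrix}.
\label{C}
\end{equation}
The matrix $C$ has size $L=2N_f$, and $\det(x-C)=\det B(x)$. The classical
equations of $W_{aux}$ become
\begin{equation}
Aq=qC,\qquad \qb A=C\qb,\qquad \Phi_2=V_1'(A)+q\qb,\qquad A=V_2'(\Phi_2).
\label{classical}
\end{equation}
Let $\Theta=V_1'(C)+\qb q$. The first three equations give $[C,\Theta]=0$ and
$\Phi_2q=q\Theta$. The fourth then gives $q(V_2'(\Theta)-C)=0$. Multiplying by
$\qb$, we find
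\begin{equation}
\big(\Theta-V_1'(C)\big)\big(V_2'(\Theta)-C\big)=0 .
\label{Theta}
\end{equation}

As a cubic in $y$, $(y-V_1'(x))(V_2'(y)-x)$ has a multiple root only if $x=c_2$
or $x=\xi_i$. We call these values of $x$ {\em special}. We call a vacuum
{\em regular} if the four points $(\xi_i,\eta_i)$ are distinct, and the $x_I$
are distinct and not special.

\head{Regular Vacua}

\noindent
Diagonalize $C$. Then $\Theta={\rm diag}(y_I)$, and by (\ref{Theta}) each
$(x_I,y_I)$ lies on exactly one of the two parabolas. Let $H$ be the set of $I$
for which it lies on the second one.

For $I\in H$ we have $\qb_Iq_I\neq 0$. The column $q_I$ is then a Higgsed
color, on which $(A,\Phi_2)=(x_I,y_I)$. For $I\notin H$, every meson containing
$q_I$ or $\qb_I$ vanishes, so these quarks vanish in the $D$-flat
configuration. The remaining colors sit at the points $(\xi_i,\eta_i)$, with
multiplicities $N_i$.

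In such a vacuum all the fields of $W_{aux}$ are massive or eaten. To see this,
choose the gauge in which $A$ is block diagonal.
\begin{itemize}
\item
The block of $\Phi_2$ between eigenvalues $(x,y)$ and $(x',y')$ has mass
$y+y'=(x-x')/(y-y')\neq 0$.
\item
The mass matrix of the two $U(N_i)$ adjoints has determinant
$4\xi_i\eta_i-1$. This is non-zero because the parabolas cross transversally.
The $U(N_i)$ quarks have the invertible mass matrix $B(\xi_i)$.
\item
For a Higgsed color, the entry of $\Phi_2$ has mass $2y_I\neq 0$. The matrix
$B(x_I)$ leaves one quark and one anti-quark massless. One combination of them
is eaten. The other pairs with the entry of $A$, because the zero $x_I$ is
simple.
\end{itemize}

\head{Generic Couplings Have Only Regular Vacua}

\noindent
We count parameters, first at fixed $c_\a$. Given $C$ and $\Theta$, the
$U(N_c)$ invariants take finitely many values. Indeed, $A$ is a polynomial in
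$\Phi_2$, and $\qb\Phi_2^nq=(\Theta-V_1'(C))\Theta^n$. The eigenvalues of
$\Phi_2$ on the image of $q$ are eigenvalues of $\Theta$. On the quotient by
this image they obey $y=V_1'(V_2'(y))$.

Ignore for a moment the block form (\ref{C}). Commuting pairs $(C,\Theta)$, in
which $C$ has a given Jordan form, depend on $L^2$ parameters: those of the
conjugacy class of $C$ and those of its commutant. Now let the eigenvalues of
$C$ vary, and impose (\ref{Theta}). On the generalized eigenspace of an
eigenvalue $x$, the eigenvalues of $\Theta$ must be roots of the cubic above.
There are three cases.
\begin{itemize}
\item
{\em $x$ is simple and not special}: we gain the parameter $x$ and lose the
eigenvalue of $\Theta$.
\item
{\em $x$ is special}: it cannot vary, and the trace of $\Theta$ on this space
is fixed. We lose at least one parameter.
\item
{\em $x$ is multiple and not special}: we gain one parameter and lose at least
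two. If there are several Jordan blocks, the traces of $\Theta$ and $\Theta^2$
are independent functions on the commutant, and both are fixed. If there is one
block, $\Theta$ is a polynomial in $C$. It is then fixed completely, because
the cubic has simple roots.
\end{itemize}

A pair with $C$ of the form (\ref{C}) is the same as a triple $(C,\Theta,u)$
modulo $GL(L)$, where $u$ is an $L\times N_f$ matrix with $(u,Cu)$ invertible.
The group acts freely, so this step adds $LN_f-L^2$ to the count. Thus, for
each $c_\a$, there are at most $2N_f^2$ parameters. There are at most
$2N_f^2-1$ if some $x_I$ is multiple or special. The $c_\a$ add two parameters,
or only one if two of the points $(\xi_i,\eta_i)$ coincide.

The non-regular vacua therefore depend on at most $2N_f^2+1$ parameters. By
(\ref{singlets}), each of them determines the $2N_f^2+2$ couplings
$s_\a,m,\l$. Hence they occur only for couplings on a hypersurface.

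On the regular vacua, $(c_\a,B_1,B_0)$ are local coordinates, and
(\ref{singlets}) is a map between spaces of equal dimension. By Sard's theorem
its Jacobian is non-zero above generic couplings. The singlets are then massive
too, and each classical vacuum persists at small $\L$.

\subsection{The Disk Term}

Diagonalize $A$ in the matrix integral of $W_{aux}$. The quarks do not couple
to $\Phi_2$, so the angular part of $\Phi_2$ is given by the
Harish-Chandra--Itzykson--Zuber formula, as in the model without
flavors~\cite{KM}. Up to normalization,
\begin{equation}
{\cal Z}=\int\prod_jdx_j\,dy_j\,J(x_j)\,
e^{-[V_1(x_j)+V_2(y_j)-x_jy_j]/g_s}\prod_{j<l}(x_j-x_l)(y_j-y_l),
\label{eigen}
\end{equation}
where $J$ is the integral over the quarks of one color.

For an unbroken color, $J=1/\det B(x)$. For a Higgsed color, one quark pair has
a mass $e(x)$ with a simple zero at $x_I$. After dividing by the broken $U(1)$,
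the product of these two quarks is a Lagrange multiplier for $e(x)$. Hence
$J\propto\delta(x-x_I)$.

The quarks and the Higgsed colors thus insert, in the two-matrix model of the
unbroken colors, the factor
\begin{equation}
\prod_{I=1}^{2N_f}\frac1{\det(x_I-A)}\ \prod_{I\in H}\int dy\,
e^{-[V_1(x_I)+V_2(y)-x_Iy]/g_s}\det(x_I-A)\det(y-\Phi_2).
\end{equation}
The number of determinants is fixed as $g_s\to 0$. By large-$N$ factorization
they may be replaced by $e^{G_1(x_I)/g_s}$ and $e^{G_2(y)/g_s}$.

The saddle point of each $y$ integral obeys $x_I=V_2'(y_I)-G_2'(y_I)$. It is
therefore a point $p_I$ of the second sheet. For $I\notin H$, let $p_I$ be the
point of the first sheet above $x_I$. Using (\ref{reg}),
\begin{align}
F_1&=\sum_{I\notin H}G_1(x_I)
+\sum_{I\in H}\big[V_1(x_I)+V_2(y_I)-x_Iy_I-G_2(y_I)\big]\nonumber\\
&=\sum_IV_1(x_I)+\sum_{I\notin H}\int_{p_I}^{\infty_1}y\,dx
+\sum_{I\in H}\int_{p_I}^{\infty_2}y\,dx .
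\label{F1}
\end{align}
Since $\sum_iN_i+|H|=N_c$, the paths in (\ref{period}) and (\ref{F1}) add up to
a chain $\G$ with the boundary (\ref{boundary}).

It remains to add $W_s$. The $x_I$ are the eigenvalues of $C$, so
\[
\sum_IV_1(x_I)=\tr\big[-\tfrac13B_1^3+B_1B_0-c_1B_1\big].
\]
Substitute $B_1=\l+X$ and $B_0=\l X+Z+c_1$. All the terms that are non-linear
in the mesons cancel against (\ref{Ws}):
\begin{equation}
\sum_IV_1(x_I)+W_s=\tr\big(mX+\l Z-\tfrac13\l^3\big)-N_c(c_1s_1+c_2s_2).
\end{equation}
This establishes eq.~(\ref{W}).

\subsection{The Equations of Motion}

We use $S_i,c_\a,B_1,B_0$ as independent variables, and write
${\cal I}=\int_\G y\,dx$. Up to a constant,
\begin{equation}
W={\cal I}+S\log\L^{b_1}+\tr[(m-\l^2)B_1+\l B_0]
-c_1(N_cs_1+\tr\l)-c_2N_cs_2 .
\label{WB}
\end{equation}

\head{Mesons}

\noindent
Let $R_I$ be the residue of $B(x)^{-1}$ at $x_I$. It has rank one,
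$R_I=v_Iw_I$, where $v_I$ and $w_I$ are the right and left null vectors of
$B(x_I)$. Under a variation of $B$, we have $\delta x_I=-\tr[\delta B(x_I)R_I]$
and $\delta{\cal I}=-\sum_Iy_I\delta x_I$. The equations of $B_0$ and $B_1$ are
therefore
\begin{equation}
\sum_Iy_IR_I=-\l,\qquad \sum_Ix_Iy_IR_I=\l^2-m .
\label{Beq}
\end{equation}
The expansion of $B(x)^{-1}$ at large $x$ gives
\[
\sum_IR_I=0,\qquad \sum_Ix_IR_I=1,\qquad \sum_Ix_I^2R_I=-B_1 .
\]
With these identities, the two equations (\ref{Beq}) combine into
\begin{equation}
\sum_I\big[y_I-Y(x_I)\big]v_I\,(w_I,\ x_Iw_I)=0 .
\end{equation}
The rows $(w_I,x_Iw_I)$ are left eigenvectors of $C$ with distinct eigenvalues,
so they are independent. Each term must vanish, which is eq.~(\ref{meson}).

\head{Glueballs and Multipliers}

\noindent
A variation of the curve obeys $\delta y|_x\,dx=-\delta x|_y\,dy$. Hence
$\delta(y\,dx)$, taken at fixed $x$, is regular at all finite points of
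$\Sigma$. By (\ref{infinity}), its singular parts are
\begin{equation}
\begin{array}{cccc}
 &\partial_{S_i}(y\,dx)&\partial_{c_1}(y\,dx)&\partial_{c_2}(y\,dx)\\
\infty_1:&-dx/x&dx&0\\
\infty_2:&dy/y&0&-dy
\end{array}
\label{table}
\end{equation}
The differences $(\partial_{S_i}-\partial_{S_j})(y\,dx)$ are holomorphic. Their
periods around the necks show that they span all $k-1$ holomorphic
differentials. Thus $k-1$ of the glueball equations state that every
holomorphic differential has zero integral over $\G$.

By Abel's theorem~\cite{GH}, a chain with this property and with boundary
(\ref{boundary}) exists if and only if there is a function $f$ with divisor
$-\partial\G$. This function obeys the reciprocity law
\begin{equation}
\frac{f(a')}{f(a)}=\exp\int_\G\omega ,
\label{recip}
\end{equation}
where $\omega$ is any differential whose only singularities are simple poles at
$a$ and $a'$, with residues $1$ and $-1$.

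Take $a$ near $\infty_1$, with coordinate $x_a$, and $a'$ near $\infty_2$, with
coordinate $y_{a'}$. The singular parts of $\omega$ are $d\log(1/x-1/x_a)$ and
$-d\log(1/y-1/y_{a'})$. Expanding these and comparing with (\ref{table}), we
find that, up to holomorphic differentials,
\[
\omega=\Big(\partial_{S_i}-\frac{\partial_{c_1}}{x_a}
-\frac{\partial_{c_2}}{y_{a'}}\Big)(y\,dx)+\dots\, .
\]
The rule (\ref{reg}) omits the values of the two logarithms at the end points
$\infty_1,\infty_2$ of $\G$. Restoring them in (\ref{recip}) gives
\begin{equation}
\frac{f(a')}{f(a)}=x_a^{N_c-2N_f}\,y_{a'}^{N_c}\,
\exp\Big[\partial_{S_i}{\cal I}-\frac{\partial_{c_1}{\cal I}}{x_a}
-\frac{\partial_{c_2}{\cal I}}{y_{a'}}+\dots\Big].
\end{equation}
By (\ref{WB}), the three remaining equations of motion are
\[
\partial_{S_i}{\cal I}=-\log\L^{b_1},\qquad
\partial_{c_1}{\cal I}=N_cs_1+\tr\l,\qquad
\partial_{c_2}{\cal I}=N_cs_2 .
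\]
These are the conditions (\ref{f}), and the derivation is complete.

\section{The Massive Vacua}

For $k=1$ the curve is a sphere. Choose a coordinate $z$ with $\infty_1$ at
$z=\infty$ and $\infty_2$ at $z=0$. The conditions (\ref{infinity}) are solved
by
\begin{gather}
x(z)=z+\xi+\frac{2\eta\rho}{z}+\frac{\rho^2}{z^2},\qquad
y(z)=z^2+2\xi z+\eta+\frac\rho z,\label{sphere}\\
c_1=\eta-\xi^2-4\eta\rho,\qquad c_2=\xi-\eta^2-4\xi\rho,\qquad
S=\rho(4\xi\eta-1+2\rho).
\end{gather}
We may use $\xi,\eta,\rho$ as fields in place of $c_1,c_2,S$. The integrals
(\ref{reg}) and (\ref{period}) are now elementary, and eq.~(\ref{W}) reads
\begin{equation}
W=N_c(\Pi-c_1s_1-c_2s_2)-\sum_I\Omega(z_I)+S\log\L^{b_1}
+\tr\big(mX+\l Z-\tfrac13\l^3\big).
\label{Wmassive}
\end{equation}
Here $x(z_I)=x_I$, and
\begin{align}
\Pi={}&V_1(\xi)+V_2(\eta)-\xi\eta+\rho(4\xi\eta-1+\rho)-S\log\rho,\\
\Omega(z)={}&\tfrac13z^3+\xi z^2+\eta(1-2\rho)z+V_1(\xi)+4\xi\eta\rho+\rho^2
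-S\log z\nonumber\\
&+\frac{2\eta^2\rho+4\xi\rho^2}{z}+\frac{2\eta\rho^2}{z^2}
+\frac{2\rho^3}{3z^3}.
\end{align}
The choice of the $z_I$ plays the role of the fractional power in the $SU(2)$
superpotential of ref.~\cite{G}.

The function $f$ is $\L^{b_1}z^{-N_c}\prod_I(z-z_I)$, and (\ref{f}) becomes
\begin{equation}
\begin{gathered}
\rho^{N_c}=\L^{b_1}\prod_Iz_I,\qquad
N_cs_2=N_c\eta+\sum_I\frac{\rho}{z_I},\\
N_cs_1+\tr\l=(N_c-2N_f)\xi-\sum_Iz_I .
\end{gathered}
\label{fmassive}
\end{equation}

\subsection{$b_1=N_c$: $N_f=0$}

Equation (\ref{fmassive}) gives $\xi=s_1$, $\eta=s_2$ and
$\rho^{N_c}=\L^{N_c}$. There are $N_c$ massive vacua. Up to a constant,
\begin{equation}
W=N_c(\Delta\rho+\rho^2),\qquad \Delta=4s_1s_2-1 .
\end{equation}
Since $\Delta$ is the determinant of the adjoint mass matrix, the first term is
the expected gaugino condensate. The second is the whole effect of the cubic
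couplings.

\subsection{$b_1=N_c-1$: $N_f=1$}

Put $t_1=\xi-s_1$, $t_2=\eta-s_2$ and $\k=(\rho/\L)^{N_c-1}$. The first line of
(\ref{fmassive}) gives $z_1z_2=\rho\k$ and $z_1+z_2=-N_c\k t_2$. By
(\ref{meson}), $z_1$ and $z_2$ are roots of the quartic $z^2(y-Y(x))$. Its
other quadratic factor is fixed by the constant term and by the second line of
(\ref{fmassive}):
\begin{multline}
z^4+(2\xi+\l)z^3+(m_0+\l t_1+t_2+\l X)z^2+\rho(1+2\l\eta)z+\l\rho^2\\
=\big(z^2+N_ct_1z+\l\rho/\k\big)\big(z^2+N_c\k t_2z+\rho\k\big).
\label{quartic}
\end{multline}
The coefficients of $z^3$ and $z$ give two linear equations for $t_1,t_2$:
\begin{equation}
(N_c-2)t_1+N_c\k t_2=2s_1+\l,\qquad N_c\k t_1+(N_c-2)\l t_2=1+2\l s_2 .
\label{linear}
\end{equation}
From (\ref{B}), $X=-\l-x(z_1)-x(z_2)$. Together with (\ref{linear}), this gives
\[
\l X=N_c^2\k t_1t_2-N_c(\l t_1+t_2)+2\l\rho/\k .
\]
The coefficient of $z^2$ in (\ref{quartic}) then reduces to
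$m_0=\rho(\k-\l/\k)+(N_c-1)(\l t_1+t_2)$. Solving (\ref{linear}), we are left
with a single equation for $\rho$:
\begin{equation}
m_0=\rho\Big(\k-\frac\l\k\Big)
+(N_c-1)\,\frac{2N_c\sigma\k-(N_c-2)\sigma'}{N_c^2\k^2-(N_c-2)^2\l},
\qquad \k=\Big(\frac\rho\L\Big)^{N_c-1},
\label{one}
\end{equation}
where $\sigma=s_1+\l+\l^2s_2$ and $\sigma'=1+2\l s_2+2\l^2s_1+\l^3$.

For $N_c\geq 3$, this equation has the following properties.
\begin{itemize}
\item
The right-hand side is a rational function of $\rho$. It has a pole of order
$N_c$ at infinity, a pole of order $N_c-2$ at zero, and $2(N_c-1)$ simple
poles. Hence there are {\em $4(N_c-1)$ massive vacua}.
\item
As $\L\to 0$, the roots fall into three groups. There are $N_c$ roots with
$\k\to\infty$, $2(N_c-1)$ roots with $\k$ finite, and $N_c-2$ roots with
$\k\to 0$. In these groups, respectively, $r=0,1,2$ of the $z_I$ are of order
$\rho$, and so lie on the second sheet. Each number is a multiple of $N_c-r$,
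the Witten index of the unbroken $SU(N_c-r)$.
\item
In the first group, $S^{N_c}\simeq m_0\Delta^{N_c}\L^{N_c-1}$. This is the
usual matching of scales.
\item
All the vacua lie on one $\rho$ plane, so they are permuted by analytic
continuation in $m_0$. They form a single {\em Higgs-confinement phase}.
\end{itemize}

\head{The $SU(2)$ Example}

\noindent
For $SU(2)$ we have $\Tr\phi_\a^3=0$. The cubic couplings, which shape both the
curve and $B(x)$, must therefore drop out of the answer, up to the contact
terms allowed at $b_1=1$. This tests the whole construction.

Integrating the triplets out of the superpotential $W_{1,2}$ of
refs.~\cite{G,EFGR} leaves the one-instanton term and a tree-level quartic
term. In our normalization,
\begin{equation}
W_{1,2}=\frac{\L\Delta^2}{X}+m_0X-\frac{\sigma}{2\Delta}X^2 .
\end{equation}
Writing $X=\Delta/\k$ here, its three vacua are the roots of
$m_0=\L\k^2+\sigma/\k$. On the other hand, eq.~(\ref{one}) at $N_c=2$ is
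\begin{equation}
m_0+\l\L=\L\k^2+\frac\sigma\k .
\end{equation}
The two equations agree for all $s_1,s_2,\l$, up to the one-instanton shift
$m_0\to m_0+\l\L$ of the bare mass. This is a contact term of the kind
described in section 2.2.

\section{More Results}

\head{Duality}

\noindent
The vacuum equations (\ref{meson}), (\ref{f}) make sense for any $N_f$.
Consider a solution with $2N_f-N_c\geq 2$, for which $\l$ is invertible and the
$4N_f$ zeros of $\det E(x,Y(x))$ are distinct. We claim that the {\em same
curve} solves the vacuum equations of a dual theory, with the same $N_f$ and
$\l$, and with
\begin{equation}
\begin{gathered}
N_c^D=2N_f-N_c,\qquad m^D=\l^2+\l^{-1}-\l^{-1}m\l,\qquad
\L^{b_1}\L_D^{b_1^D}\det\l=1,\\
N_c^Ds_1^D=-N_cs_1-\tr\l,\qquad N_c^Ds_2^D=-N_cs_2-\tr\l^{-1}.
\end{gathered}
\label{dual}
\end{equation}

To show this, note that any matrix polynomial $P(x)$ with $P(x_I)v_I=0$ for all
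$I$ is divisible on the right by $B(x)$. Indeed, the remainder is linear in
$x$, and the $2N_f$ columns $(v_I,x_Iv_I)$ are independent. By (\ref{meson}),
this applies to both $B(x)Y(x)$ and $E(x,Y(x))$. Hence
\begin{equation}
BY=Y^DB,\qquad E(x,Y)=\l^2B^DB,\qquad B^D=x^2+(\l+X^D)x+B_0^D .
\label{factor}
\end{equation}
The two leading coefficients of the first identity give
$Y^D=-(\l x+m+X\l)$. The coefficient of $x^3$ in the second gives
\[
\l^2(2\l+X+X^D)=\l^3-1+\{\l,\,m+\l X\}.
\]
Together these imply $Y^D=-(\l x+m^D+\l X^D)$, with $m^D$ as in (\ref{dual}).

It also follows from (\ref{factor}) that $E(x,Y^D)=B\l^2B^D$. At a zero of
$\det B^D$, the kernel of this matrix is one-dimensional, and $Y^D$ preserves
it. The null vector of $B^D$ is therefore an eigenvector of $Y^D$, and its
eigenvalue defines a point $p_I^D$ of $\Sigma$. This is the dual meson
equation.

Finally, consider $h=\det(y-Y(x))=\det(y-Y^D(x))$ as a function on $\Sigma$.
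Its only poles are at $\infty_1$ and $\infty_2$, where, respectively,
\[
h=x^{2N_f}\Big(1+\frac{\tr\l}{x}+\dots\Big),\qquad
h=\det\l\ y^{2N_f}\Big(1+\frac{\tr\l^{-1}}{y}+\dots\Big).
\]
It has $4N_f$ zeros, which must be the $p_I$ and the $p_I^D$. Therefore
$f^D=h/(f\det\l)$ obeys (\ref{f}) with the parameters (\ref{dual}), as claimed.

The map reverses the sign of $b_1$, so it relates an asymptotically free theory
to an infra-red free one. It resembles Seiberg's duality~\cite{S}, and the
relation $N_c\to N_f-N_c$ in $N=2$ supersymmetric QCD~\cite{APS}. A duality
for two adjoints without Yukawa couplings was proposed in ref.~\cite{Br}. We
have established (\ref{dual}) for the vacuum equations only, and not as an
equivalence of the full theories.

\head{Open Cases}

\noindent
Together with ref.~\cite{CSW}, eq.~(\ref{W}) covers the asymptotically free
$SU(N_c)$ theories with adjoints and flavors, for generic renormalizable
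couplings that preserve baryon number. We have not analyzed the non-generic
couplings at which additional fields become massless. The conformal case
$N_A=3$, with generic cubic couplings, requires a three-matrix model and is not
solved here.

\end{document}
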